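\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\St}{\mathbb S}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The derived sequence of Ferenczi's space]
{A short proof that the derived sequence of Ferenczi's space is singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo, Ferenczi and Gonz\'alez proved that the exact sequence
$0\to\F\to\F_2\to\F\to0$ which complex interpolation associates to Ferenczi's
hereditarily indecomposable space $\F$ is singular, so that $\F_2$ is
hereditarily indecomposable too. We give a short proof of their theorem. Block
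vectors are selected in the twisted sum instead of in its quotient, and this
removes the local unconditionality and complementation hypotheses from their
criterion for singularity. Rapidly increasing sequences are then no longer
needed, and singularity is obtained for every space in the interpolation class
to which $\F$ belongs.
\end{abstract}

\maketitle

\section{Introduction}

The notation used in this introduction is explained in
Section~\ref{sect:prelim}.

If a Banach space $X$ is obtained by complex interpolation at a point $\theta$,
the pairs $(g'(\theta),g(\theta))$, with $g$ an interpolating function, form the
\emph{derived space} $dX$ of Rochberg and Weiss \cite{RW}. It fits in an exact
sequence
\begin{equation}\label{seq}
\begin{CD}
0@>>> X@>\iota>> dX @>\pi>> X @>>>0,
\end{CD}
\end{equation}
which is called \emph{singular} if $\pi$ is strictly singular. The model is the
space $Z_2$ of Kalton and Peck \cite{KP}, where $X=\ell_2$. Castillo, Ferenczi
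and Gonz\'alez \cite[Theorem 8.1]{CFG} proved that \eqref{seq} is also singular
when $X$ is the uniformly convex hereditarily indecomposable (H.I.) space $\F$
of Ferenczi \cite{F}. The derived space $\F_2=d\F$ is therefore H.I., and this
was the first example of an H.I. twisted sum of an H.I. space with itself.

Their proof starts from a block subspace of $X$ on which $\pi$ has a linear
lifting. Since a lifting need not respect supports, they correct it by projecting
onto the span of finitely many blocks and averaging over signs. The resulting
criterion \cite[Section 5]{CFG} thus asks for blocks which are unconditional and
span a well complemented subspace; it is quoted with these hypotheses in the later
paper \cite[Section 8]{CCFG}. To find such blocks in $\F$ they use rapidly
increasing sequences and their duals, and with them the fine estimates of the
Gowers--Maurey type construction in \cite{F}. Criteria of another kind, based on
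type and cotype, are due to Corr\^ea \cite{C}; see also \cite{CMS} for examples
showing that the sufficient conditions of \cite{CFG} are not necessary.

Two observations allow us to omit the projections, the averages and the rapidly
increasing sequences. The first is that a gliding hump performed in $dX$ produces
a lifting which already sends successive vectors to successive vectors. If $\pi$
is not strictly singular, differentiating one analytic function then gives
\[
\|x_1+\dots+x_n\|\le C\,\frac{n^{1/p}}{\log n}
\]
for successive unit vectors far enough in some block subspace of $\F$. The second
is that no special vectors are needed to contradict this, because \emph{all}
successive unit vectors of $\F$ satisfy
\[
\|x_1+\dots+x_n\|\ge \frac{n^{1/p}}{(\log_2(n+1))^{1-\theta}}.
\]

The ingredients are not new. The analytic function is the one behind the main
estimate of \cite[Section 4]{CFG}, the lower bound is a case of
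\cite[Proposition 1]{F}, and block sequences in a twisted sum were already used
in \cite{KP}. We prove all that we use about them. The one substantial result
taken from the literature is that $\F$ itself is H.I., and it plays no part in
the proof of singularity.

The paper is arranged as follows. Section~\ref{sect:prelim} contains the
definitions, Section~\ref{sect:est} the two estimates, and
Section~\ref{sect:crit} the criterion for singularity. The theorem is deduced in
Section~\ref{sect:main}. Section~\ref{sect:further}, which is not needed for the
theorem, treats iterated twisted sums and K\"othe function spaces.

\section{Exact sequences and complex interpolation}\label{sect:prelim}

\subsection{Singular sequences and H.I. spaces}
Scalars are complex. An operator is \emph{strictly singular} if it is bounded
below on no infinite dimensional subspace. An infinite dimensional Banach space is
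\emph{H.I.} if it contains no topological direct sum of two infinite dimensional
closed subspaces \cite{GM}. The following fact is folklore (see
\cite[Section 7]{CFG}).

\begin{lemma}\label{HI}
Let $0\to Y\to Z\stackrel{\pi}{\to}X\to0$ be an exact sequence of Banach spaces
with $Y$ H.I. Then $Z$ is H.I. if and only if $\pi$ is strictly singular.
\end{lemma}

\begin{proof}
We regard $Y$ as a subspace of $Z$. If $\pi$ is bounded below on an infinite
dimensional closed subspace $V$, then $Y+V$ is a topological direct sum and $Z$
is not H.I.

Conversely, let $\pi$ be strictly singular, and suppose that $Z$ contains a
topological direct sum $U_1\oplus U_2$ of infinite dimensional closed subspaces.
Every finite codimensional subspace of $U_1$ or $U_2$ has unit vectors arbitrarily
close to $Y$. So, given $\eps>0$, Mazur's construction \cite[Section 1.a]{LT}
yields in each $U_r$ a normalized basic sequence $(u_{r,k})_k$ of constant at
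most $2$, together with vectors $y_{r,k}\in Y$ such that
$\|u_{r,k}-y_{r,k}\|\le\eps2^{-k}$. For $\eps$ small, the map
$u_{r,k}\mapsto y_{r,k}$ differs from the inclusion by less than $1/2$ in norm.
It therefore embeds $[u_{1,k}]\oplus[u_{2,k}]$ isomorphically in $Y$, a
contradiction.
\end{proof}

\subsection{Interpolation of families and the derived space}
For an interval $E\subset\N$ we also write $E$ for the corresponding coordinate
projection of $c_{00}$, and $P_N$ is the projection associated to
$\{1,\dots,N\}$. These act coordinatewise on pairs of vectors and on vector valued
functions. The support of a pair is the union of the two supports, and its
\emph{range} is the smallest interval containing the support. For vectors or
pairs, $n<x_1<\dots<x_n$ means that the supports are successive and lie beyond
$n$; zero terms are allowed.

Let $\St=\{0<\operatorname{Re}z<1\}$, with boundary lines
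$\partial_j=\{\operatorname{Re}z=j\}$, $j=0,1$, and fix $0<\theta<1$. By a
\emph{family} we mean norms $\|\cdot\|_z$ on $c_{00}$, $z\in\partial\St$, such that
$z\mapsto\|x\|_z$ is measurable for each $x$, and the unit vectors are a
normalized bimonotone basis for each norm: $\|e_k\|_z=1$ and
$\|Ex\|_z\le\|x\|_z$. Let $\HH$ be the space of finite sums $g=\sum_k g_ke_k$ with
$g_k\in H^\infty(\St)$, normed by
\[
\|g\|_\HH=\operatorname*{ess\,sup}_{z\in\partial\St}\|g(z)\|_z .
\]
We say that $g$ \emph{represents} the pair $(g'(\theta),g(\theta))$. The
interpolation space $X$ of the family \cite{CCRSW} and the derived space $dX$ are
the completions of $c_{00}$ and $c_{00}\times c_{00}$ for the norms
\[
\|x\|=\inf\{\|g\|_\HH: g(\theta)=x\},\qquad
\|u\|=\inf\{\|g\|_\HH: g\text{ represents }u\}.
\]
Interval projections are contractive on $\HH$, hence on $X$ and on $dX$.

Put $\iota y=(y,0)$ and $\pi(y,x)=x$. By definition
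$\|x\|=\inf_y\|(y,x)\|$, so $\pi$ is a quotient map of norm one. Let $\varphi$ be a
conformal map of $\St$ onto the unit disc with $\varphi(\theta)=0$, and set
$\kappa=|\varphi'(\theta)|$. The functions which represent $(y,0)$ are the
products $\varphi h$ with $h\in\HH$ and $\varphi'(\theta)h(\theta)=y$. Since
$\|\varphi h\|_\HH=\|h\|_\HH$, we have
\begin{equation}\label{iota}
\|y\|=\kappa\|\iota y\|.
\end{equation}
Passing to the completions we obtain the exact sequence \eqref{seq}.

\subsection{Ferenczi's space}
Let $f(n)=\log_2(n+1)$, $1<q<\infty$ and $1/p=1-\theta+\theta/q$.

\begin{defin}
A \emph{Ferenczi family} is a family in which $\|\cdot\|_z$ is the $\ell_q$-norm
for $z\in\partial_1$, while for $z\in\partial_0$ one has
\begin{equation}\label{lowerf}
\sum_{i=1}^n\|x_i\|_z\le f(n)\Big\|\sum_{i=1}^nx_i\Big\|_z
\qquad\text{whenever }x_1<\dots<x_n.
\end{equation}
\end{defin}

The interpolation spaces of these families form the class $\mathcal X_\theta$ of
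\cite[Section 1.1]{F}. The main theorem of \cite{F} provides a Ferenczi family
whose interpolation space is H.I. This space is $\F$, and $\F_2=d\F$.

\begin{remark}
Our conventions give the same objects as those of \cite{F} and \cite{CFG}. In
\cite{F} the norm of $X$ is defined with a boundary integral in place of the
essential supremum; the two definitions agree because the infimum is attained at a
function of constant boundary norm \cite[Theorem 1]{F}. In \cite{CFG}, $\F$ and
$\F_2$ are presented by means of functions which are continuous up to the boundary
and may have infinite support. Finitely supported pairs are dense in that twisted
sum, since $c_{00}$ is dense in its subspace and in its quotient. On these pairs
its norm dominates ours, as one sees by applying some $P_N$ to a representing
function. So the identity extends to an operator between the two twisted sums which
induces the identity on both copies of $\F$, and such an operator is an isomorphism
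by the 3-lemma.
\end{remark}

\section{Two estimates for successive vectors}\label{sect:est}

Given a family, fix positive numbers $a_0(n),a_1(n)$ such that, for $j=0,1$ and
$z\in\partial_j$,
\begin{equation}\label{upper}
\|x_1+\dots+x_n\|_z\le a_j(n)\max_i\|x_i\|_z
\qquad\text{whenever }n<x_1<\dots<x_n,
\end{equation}
and write
\[
a(n)=a_0(n)^{1-\theta}a_1(n)^\theta,\qquad
\lambda(n)=\log\frac{a_0(n)}{a_1(n)}.
\]
The first estimate is the form taken in $dX$ by the one in
\cite[Section 4]{CFG}.

\begin{lemma}\label{core}
If $n<v_1<\dots<v_n$ are finitely supported pairs and $v=v_1+\dots+v_n$, then
\[
\|v+\lambda(n)\,\iota\pi v\|\le a(n)\max_i\|v_i\|.
\]
\end{lemma}

\begin{proof}
Let $K>\max_i\|v_i\|$, and represent $v_i$ by $g_i\in\HH$ with
$\|g_i\|_\HH\le K$. After applying an interval projection we may assume that $g_i$
is supported in the range of $v_i$. The function
\[
G(z)=e^{\lambda(n)(z-\theta)}\big(g_1(z)+\dots+g_n(z)\big)
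\]
represents $v+\lambda(n)\iota\pi v$, by the product rule. On $\partial_j$ the
exponential has modulus $a(n)/a_j(n)$, so \eqref{upper} gives
$\|G\|_\HH\le Ka(n)$.
\end{proof}

The second estimate is contained in \cite[Proposition 1]{F}, where it is obtained
by duality. Here is a direct argument.

\begin{lemma}\label{lower}
Let $X$ be the interpolation space of a Ferenczi family. If $x_1<\dots<x_n$ are
finitely supported unit vectors of $X$, then
\[
\|x_1+\dots+x_n\|\ge n^{1/p}f(n)^{\theta-1}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the harmonic measure of $\partial\St$ at $\theta$, so that
$\mu(\partial_0)=1-\theta$ and $\mu(\partial_1)=\theta$. Each $h\in\HH$ satisfies
the classical inequality
\begin{equation}\label{jensen}
\log\|h(\theta)\|\le\int\log\|h(z)\|_z\,d\mu(z).
\end{equation}
Indeed, if $\psi$ is the outer function with boundary modulus
$(\|h(z)\|_z+\eps)^{-1}$, then $\|\psi h\|_\HH\le1$, hence
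$\log\|h(\theta)\|\le-\log|\psi(\theta)|=\int\log(\|h(z)\|_z+\eps)\,d\mu$, and we
let $\eps$ decrease to $0$.

Now take $g\in\HH$ with $g(\theta)=\sum x_i$, and let $M=\|g\|_\HH$. Split $\N$
into intervals $E_1<\dots<E_n$ with $E_ix_i=x_i$, and put $g_i=E_ig$. Almost
everywhere we have $\sum\|g_i(z)\|_z\le f(n)M$ on $\partial_0$, by \eqref{lowerf},
and $\sum\|g_i(z)\|_z^q\le M^q$ on $\partial_1$. So the geometric mean of the $n$
numbers $\|g_i(z)\|_z$ is at most $Mf(n)/n$ on $\partial_0$ and at most
$Mn^{-1/q}$ on $\partial_1$. Since $\|g_i(\theta)\|=\|x_i\|=1$, averaging
\eqref{jensen} over $g_1,\dots,g_n$ gives
\[
1\le\big(Mf(n)/n\big)^{1-\theta}\big(Mn^{-1/q}\big)^\theta
=Mf(n)^{1-\theta}n^{-1/p}.\qedhere
\]
\end{proof}

\section{A criterion for singularity}\label{sect:crit}

In this section the family is arbitrary. We begin with the usual gliding hump,
carried out in the derived space.

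\begin{lemma}\label{hump}
If \eqref{seq} is not singular, there are nonzero finitely supported pairs
$u_1<u_2<\cdots$ and a constant $K$ such that $\|u\|\le K\|\pi u\|$ for every $u$
in their linear span.
\end{lemma}

\begin{proof}
Suppose that $\|v\|\le K_0\|\pi v\|$ on an infinite dimensional subspace
$V\subset dX$, and let $\eps=1/(4K_0+4)$. The projections $P_N$ have finite rank
and tend strongly to the identity of $dX$. We can therefore choose inductively unit
vectors $v_k\in V$ and integers $0=N_0<N_1<\cdots$ such that $P_{N_{k-1}}v_k=0$ and
$u_k=P_{N_k}v_k$ satisfies $\|u_k-v_k\|\le\eps2^{-k}$.

Let $u=\sum c_ku_k$ be a finite sum and $v=\sum c_kv_k$. As $\|u_k\|\ge1/2$ and
interval projections are contractive, $|c_k|\le2\|u\|$. Thus
$\|u-v\|\le2\eps\|u\|$ and
\[
\|u\|\le K_0\|\pi u\|+(K_0+1)\|u-v\|\le K_0\|\pi u\|+\tfrac12\|u\|.
\]
So $K=2K_0$ works.
\end{proof}

For a block subspace $W$ of $X$ let, as in \cite{CFG},
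\[
A_W(n)=\sup\{\|x_1+\dots+x_n\|:\ x_i\in W\cap c_{00},\ \|x_i\|\le1,\
n<x_1<\dots<x_n\}.
\]

\begin{prop}\label{criterion}
If \eqref{seq} is not singular, there are a block subspace $W$ of $X$ and a
constant $C$ such that
\[
|\lambda(n)|\,A_W(n)\le C\,a(n)\qquad\text{for all }n.
\]
\end{prop}

\begin{proof}
Take $(u_k)$ and $K$ from Lemma~\ref{hump}. The vectors $\pi u_k$ are nonzero and
successive; let $W$ be their closed span. The linear map $L$ defined on
$W\cap c_{00}$ by $L(\pi u_k)=u_k$ has norm at most $K$, and it sends successive
vectors to successive pairs.

Let $n<x_1<\dots<x_n$ be in the unit ball of $W\cap c_{00}$, with sum $x$. Put
$v_i=(I-P_n)Lx_i$ and $v=\sum v_i=(I-P_n)Lx$. Then $n<v_1<\dots<v_n$, and
\begin{equation}\label{lift}
\pi v=x,\qquad \|v_i\|\le K,\qquad \|v\|\le K\|x\|.
\end{equation}
Lemma~\ref{core} gives $\|v+\lambda(n)\iota x\|\le Ka(n)$. Applying $\pi$ we get
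$\|x\|\le Ka(n)$, and so $\|v\|\le K^2a(n)$. By \eqref{iota},
\[
|\lambda(n)|\,\|x\|=\kappa\|\lambda(n)\iota x\|\le\kappa(K+K^2)\,a(n).\qedhere
\]
\end{proof}

In \cite[Section 5]{CFG} this inequality is proved for couples with a common
unconditional basis. For conditional bases, the criterion given there requires
blocks which nearly attain $a(n)$, are unconditional and span a complemented
subspace. Proposition~\ref{criterion} shows that the last two requirements can be
dropped.

\section{The twisted sum $\F_2$ is H.I.}\label{sect:main}

\begin{theorem}\label{main}
For every Ferenczi family and every $0<\theta<1$, the sequence \eqref{seq} is
singular. In particular
\[
\begin{CD}
0@>>>\F@>>>\F_2@>>>\F@>>>0
\end{CD}
\]
is singular, and $\F_2$ is H.I.
\end{theorem}

\begin{proof}
Condition \eqref{upper} holds with $a_0(n)=n$ and $a_1(n)=n^{1/q}$, for which
$a(n)=n^{1/p}$ and $\lambda(n)=(1-1/q)\log n$. By Lemma~\ref{lower}, every block
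subspace $W$ satisfies $A_W(n)\ge n^{1/p}f(n)^{\theta-1}$. If \eqref{seq} were not
singular, Proposition~\ref{criterion} would therefore give a constant $C$ with
\[
(1-1/q)\log n\le C\big(\log_2(n+1)\big)^{1-\theta}\qquad\text{for all }n.
\]
This is impossible, as $q>1$ and $\theta>0$. Since $\F$ is H.I., so is $\F_2$ by
Lemma~\ref{HI}.
\end{proof}

\begin{remark}
The sequence remains singular if $f$ is replaced in \eqref{lowerf} by any
increasing function $f\ge1$ with $\log f(n)=o(\log n)$. Otherwise
Proposition~\ref{criterion} gives $W$ and $m\ge2$ with $A_W(m)\le m^{1/p}/2$.
Grouping terms $m$ at a time, as in \cite[Lemma 2]{F}, we see that the sum of $m^k$
successive unit vectors of $W$ supported beyond $m$ has norm at most
$2^{-k}m^{k/p}$. Lemma~\ref{lower}, whose proof is unchanged, then yields
$f(m^k)^{1-\theta}\ge2^k$ for all $k$, a contradiction.
\end{remark}

\section{Further consequences}\label{sect:further}

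\subsection{Iterated twisted sums}
Consider the family which defines $\F$, and let $\F_n$ be the completion of
$\HH/\varphi^n\HH$, the space of the first $n$ Taylor coefficients at $\theta$.
These are the higher order spaces of Rochberg \cite{R} (see also \cite{CCK}); for
$n=1,2$ we recover $\F$ and $\F_2$. Multiplication by $\varphi^n$ identifies
$\HH/\varphi^m\HH$ isometrically with $\varphi^n\HH/\varphi^{m+n}\HH$, whence the
exact sequences
\begin{equation}\label{higher}
\begin{CD}
0@>>>\F_m@>>>\F_{m+n}@>>>\F_n@>>>0.
\end{CD}
\end{equation}
The next result is also from \cite[Section 9]{CFG}.

\begin{cor}
Every $\F_n$ is H.I., and every sequence \eqref{higher} is singular.
\end{cor}

\begin{proof}
The quotient map $\F_{m+1}\to\F_1$ has kernel $\F_m$. It factors through
$\pi:\F_2\to\F_1$, so it is strictly singular by Theorem~\ref{main}. By
Lemma~\ref{HI} and induction all the $\F_m$ are H.I. The other implication of that
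lemma now applies to \eqref{higher}.
\end{proof}

\subsection{K\"othe function spaces}
The same computation gives the inequality on which the disjoint singularity results
of \cite[Section 5]{CFG} rest, without their reflexivity assumption. Let
$(X_0,X_1)$ be a compatible couple of K\"othe function spaces, and define $X$ and
$dX$ from the usual Calder\'on space of the couple in place of $\HH$. Then
\eqref{iota} still holds, and the unit ball of $L_\infty$ acts contractively on $X$
and $dX$. Write $M_Y(n)$ for the supremum of the norms of sums of $n$ disjointly
supported vectors in the unit ball of $Y$.

\begin{prop}
Let $W$ be a subspace of $X$ for which there is an operator $L:W\to dX$ with
$\pi L=\mathrm{id}_W$. Then there is a constant $C$ such that, for all $n$,
\[
\Big|\log\frac{M_{X_0}(n)}{M_{X_1}(n)}\Big|\,M_W(n)
\le C\,M_{X_0}(n)^{1-\theta}M_{X_1}(n)^\theta .
\]
\end{prop}

\begin{proof}
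Let $x_1,\dots,x_n$ be in the unit ball of $W$, with disjoint supports $S_i$ and
sum $x$. Put $v_i=1_{S_i}Lx_i$. Then $v=\sum v_i$ is the average, over all choices
of signs $\eps_i=\pm1$, of $(\sum\eps_i1_{S_i})L(\sum\eps_ix_i)$. Hence
\eqref{lift} holds with $K=\|L\|$. The proof of Lemma~\ref{core} applies to the
$v_i$ with $a_j=M_{X_j}$, multiplication by $1_{S_i}$ taking the place of the
interval projections. We conclude as in Proposition~\ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCK} F. Cabello S\'anchez, J. M. F. Castillo and N. J. Kalton,
\emph{Complex interpolation and twisted twisted Hilbert spaces},
Pacific J. Math. 276 (2015), 287--307.

\bibitem{CCFG} J. M. F. Castillo, W. H. G. Corr\^ea, V. Ferenczi and
M. Gonz\'alez, \emph{Differential processes generated by two interpolators},
arXiv:1908.09228.

\bibitem{CFG} J. M. F. Castillo, V. Ferenczi and M. Gonz\'alez,
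\emph{Singular twisted sums generated by complex interpolation},
Trans. Amer. Math. Soc. 369 (2017), 4671--4708. Cited with the numbering of the
preprint arXiv:1410.5505.

\bibitem{CMS} J. M. F. Castillo, D. Morales and J. Su\'arez de la Fuente,
\emph{Derivation of vector-valued complex interpolation scales},
arXiv:1808.03154.

\bibitem{CCRSW} R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss,
\emph{A theory of complex interpolation for families of Banach spaces},
Adv. Math. 43 (1982), 203--229.

\bibitem{C} W. H. G. Corr\^ea,
\emph{Type, cotype and twisted sums induced by complex interpolation},
arXiv:1701.07084.

\bibitem{F} V. Ferenczi,
\emph{A uniformly convex hereditarily indecomposable Banach space},
Israel J. Math. 102 (1997), 199--225. Cited with the numbering of the preprint
arXiv:math/9501215.

\bibitem{GM} W. T. Gowers and B. Maurey,
\emph{The unconditional basic sequence problem},
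J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{KP} N. J. Kalton and N. T. Peck,
\emph{Twisted sums of sequence spaces and the three space problem},
Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri,
\emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{R} R. Rochberg,
\emph{Higher order estimates in complex interpolation theory},
Pacific J. Math. 174 (1996), 247--267.

\bibitem{RW} R. Rochberg and G. Weiss,
\emph{Derivatives of analytic families of Banach spaces},
Ann. of Math. 118 (1983), 315--347.

\end{thebibliography}

\end{document}
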